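\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\hK}{\widehat{\mathrm{K}(4)}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ann}{\mathrm{Ann}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Der}{\mathrm{Der}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Tens}{\mathrm{Tens}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
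\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bz}{\mathbf{z}}
\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainB}{Theorem B}
\newtheorem*{MainC}{Theorem C}
\newtheorem*{MainD}{Theorem D}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Simple modules with finitely many weights\\ over superconformal algebras of rank $\geq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'inez, Mathieu and Zelmanov classified the cuspidal modules over the known superconformal algebras of rank $\geq 1$. These modules are $\Z$-graded, their components are finite dimensional, and they have finitely many weights. We keep only the last property, and classify the simple modules which have it, with no hypothesis of grading or growth.

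In the untwisted case they are parametrized by simple modules over explicit algebras of differential operators on the configuration spaces of $\C^*$, with coefficients in finite dimensional solvable Lie superalgebras. In the twisted case they are the simple submodules of the untwisted ones. The central charge still vanishes, except for one extension of $\K(4)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\C$ and modules are $\Z/2\Z$-graded. We set $A=\C[t,t^{-1}]$, $D=t\frac{d}{dt}$ and $\Vir=AD$.

Kac and van de Leur \cite{KvdL} call \emph{superconformal} a simple $\Z$-graded Lie superalgebra which contains $\Vir$ and whose components have bounded dimension. We consider the members of rank $\geq 1$ of their list, as completed in \cite{CK}:
$$\W(n),\ \Sp(n;\gamma)\ (n\geq 2),\qquad \K_*(N)\ (N\geq 3),\qquad \CK(6),\qquad \K^{(2)}(2n)\ (n\geq 2).$$
The completeness of the list, for which see \cite{CLY}, plays no role here.

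A simple $\Z$-graded module is \emph{cuspidal} if its components are finite dimensional and its support is unbounded in both directions. Such modules were classified for $\Vir$ in \cite{M,MP}. For the Witt and contact series see \cite{BFIK,XL,CL}. Mart\'inez, Mathieu and Zelmanov \cite{MMZ} classified them for all the algebras above. Each of these algebras contains a reductive subalgebra $\fg$ with Cartan subalgebra $H$, and the highest weight theory of \cite{MMZ} starts from the fact that cuspidal modules have the following property.

\begin{definition}
A module has \emph{finitely many weights} if it is the direct sum of finitely many eigenspaces of $H$.
\end{definition}

The property involves neither a grading nor a dimension. It also holds for the tensor modules of Hu, L\"u and Wang \cite{HL,HLW}, which are built from an arbitrary simple module over a Weyl superalgebra, when their coefficient module is finite dimensional and simple. We determine all simple modules with finitely many weights. The first result extends \cite[Theorem A]{MMZ}.

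\begin{MainA}
Let $\hat L$ be a nonsplit one-dimensional central extension of an algebra $L$ of the list. If $\hat L$ has a simple module with finitely many weights and nonzero central charge, then $L=\K(4)$ and $\hat L$ is the extension $\hK$ of \cite{MMZ}.
\end{MainA}

Let now $L$ be untwisted, with $\K(4)$ replaced by $\hK$. Set $\fg'=[\fg,\fg]$ and $H'=H\cap\fg'$. As in \cite{MMZ}, an element $F\in H$ defines a decomposition $L=L^-\oplus C\oplus L^+$, and the simple coroots are labelled $h_1,h_2,\dots$ A simple $C$-module $M$ is the highest weight space of a unique simple $L$-module $V(M)$. The algebra $C$ has a quotient
$$\fG=\Vir\ltimes H\otimes A,$$
or a superextension of it when $L=\K_*(2n+1)$. In the introduction we give the formulas in the first case, and we write $\ell(f)$ for the element $fD$ of $\Vir$. We have $H=H'$, except for $\W(n)$ and $\hK$, where $H=H'\oplus\C h_0$.

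For $m\geq 2$, let $\fs_m$ be the solvable Lie algebra with basis $d_k$ $(1\leq k<m)$ and $c_k$ $(0\leq k<q)$, and with brackets
$$[d_j,d_k]=(k-j)d_{j+k-1},\qquad [d_j,c_k]=k\,c_{j+k-1},\qquad [c_j,c_k]=0 .$$
Elements out of range are zero, and $q$ is given in the table below. For a dominant weight $\mu$ of $\fg'$ with $\mu(h_1)=1$, let $\cE_\mu$ be the set of pairs $(\lambda,\delta)$ with $\lambda|_{H'}=\mu$ for which the modules $V(\lambda,\delta,u)$ of \cite{MMZ} are cuspidal. The last column quotes \cite[Theorems C and D]{MMZ}, in the notation of Chapter \ref{def}.
$$\begin{array}{l|c|l}
L&q&\cE_\mu\\ \hline
\W(n)&m&\delta=1,\ \lambda(h_0)\text{ arbitrary}\\
\Sp(n;\gamma)&0&\delta=1\\
\K_*(3)&0&\delta=1/4\\
\hK&[m/2]&\lambda(c)=\pm2\mu(\omega_2),\ \delta=(1\mp\mu(\omega_2))/2\\
\K_*(N),\ N\geq5&0&\emptyset\\
\CK(6)&0&\delta=\mu(\omega_1)/2\text{ if }\mu(h_3)=0,\quad\emptyset\text{ otherwise}
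\end{array}$$
To a nonzero dominant weight $\mu$ of $\fg'$, with $m=\mu(h_1)$, we attach the \emph{local algebra}
$$U_\mu=U(\fs_m)\ \text{ if } m\geq 2,\qquad U_\mu=\C[\cE_\mu]\ \text{ if } m=1,\qquad U_\mu=0\ \text{ if } m=0 .$$
For $m=1$ we put $d_1=\delta$ and $c_0=\lambda(h_0)$, and the other $d_k,c_k$ are zero.

A \emph{type} is an unordered list $\tau=(\mu_1,\dots,\mu_r)$, $r\geq1$, of such weights with all $U_{\mu_i}\neq0$. Let $Y_r\subset(\C^*)^r$ be the set of points with distinct coordinates $z_i$, and let $\Gamma$ be the group of permutations which fix the list. Set
$$B_\tau=\bigl(\Diff(Y_r)\otimes U_{\mu_1}\otimes\cdots\otimes U_{\mu_r}\bigr)^{\Gamma}.$$
There is a homomorphism $\phi_\tau:U(\fG)\to B_\tau$, given by
\begin{align*}
\ell(f)&\mapsto\sum_i\Bigl(f(z_i)\,z_i\frac{\partial}{\partial z_i}+\sum_{k\geq1}\frac{(D^kf)(z_i)}{k!}\,d_k^{(i)}\Bigr),\\
h(f)&\mapsto\sum_i\mu_i(h)f(z_i)\quad(h\in H'),\qquad
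h_0(f)\mapsto\sum_i\sum_{k\geq0}\frac{(D^kf)(z_i)}{k!}\,c_k^{(i)} .
\end{align*}

\begin{MainB}
Let $L$ be untwisted. The nontrivial simple $L$-modules with finitely many weights are exactly the modules $V(M)$, where $\tau$ is a type and $M$ is a simple $B_\tau$-module which is finitely generated over $U(\fG)$.

The module $V(M)$ determines $\tau$ and the isomorphism class of the $B_\tau$-module $M$. Its highest weight restricts to $\mu_1+\cdots+\mu_r$ on $H'$.
\end{MainB}

Every type occurs, and finite generation is automatic when $r=1$. The cuspidal modules are those with $r=1$ and $M=t^uA\otimes\chi$, where $\chi$ is a character of $U_\mu$. Thus the cuspidal classification is one case of Theorem B. In general several points occur, and so do higher jets at each point, up to an order which is fixed exactly by $\mu(h_1)$.

For small highest weights there is no room for these phenomena, and the finiteness hypothesis of \cite{MMZ} becomes a conclusion.

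\begin{MainC}
Let $L$ be untwisted, and let $V$ be a simple $L$-module with finitely many weights and highest weight $\lambda$. Assume that $\lambda(h_1)=1$, or that $L=\K_*(N)$, $N\geq5$ and $\lambda(h_1)=2$. If $\ell(1)$ has an eigenvector in $V$, then $V$ is cuspidal.
\end{MainC}

This fails for $\mu(h_1)\geq3$: take $M=A\otimes S$, where $S$ is an infinite dimensional simple $U_\mu$-module. The last result is the analogue of \cite[Theorems G and H]{MMZ}.

\begin{MainD}
Let $L=\K(2n)$ if $n\geq3$, and $L=\hK$ if $n=2$. The simple $\K^{(2)}(2n)$-modules with finitely many weights are exactly the simple $\K^{(2)}(2n)$-submodules of the simple $L$-modules with finitely many weights.
\end{MainD}

We point out three limits of these results. The sets $\cE_\mu$ are taken from \cite{MMZ}. We do not list the simple $B_\tau$-modules: already for $r=1$ and $U_\mu=\C$ these are all simple $\Diff(\C^*)$-modules, for which see \cite{Bl}. Theorem D does not describe how a restriction to $\K^{(2)}(2n)$ decomposes.

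The triangular decompositions, the nilpotency lemma and the idea of reaching $\Vir$ from the root vector $f_1$ come from \cite{MMZ}. Chapter \ref{suff} extends the coinduction argument of that paper. The Drinfeld polynomials are those of Chari and Pressley \cite{CP}, and the term ``dominant'' follows Lau and Mathieu \cite{LM}. For the Witt algebra and $r=1$, homomorphisms like $\phi_\tau$ appear in the work of Pham \cite{Ph} on the local functions of Petukhov and Sierra \cite{PS}.

\bigskip\noindent
{\it Plan of the paper.} Chapter \ref{def} fixes the notation. Part I reduces the problem to $\fG$-modules and studies the algebras $B_\tau$. Part II proves Theorems B and C. The modules are constructed in Chapter \ref{suff}, and Chapter \ref{nec} shows that there are no others. Part III treats the twisted algebras.

\section{Definition of the untwisted algebras}\label{def}

In each case $C$ is the centralizer of $F$, which is also the centralizer of $H$. The subalgebras $L^\pm$ are the sums of the positive and of the negative eigenspaces of $\ad F$. We write $e_j,f_j$ for the root vectors attached to $h_j$, and $\varpi_1$ for the first fundamental weight of $\fg'$.

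\subsection{The algebras $\W(n)$ and $\Sp(n;\gamma)$}

We have $\W(n)=\Der A[\xi_1,\dots,\xi_n]$. The algebra $\Sp(n;\gamma)$ is the derived algebra of $\{X\in\W(n)\mid \mathrm{div}(t^\gamma X)=0\}$, where $D$ has divergence zero. Here $\fg$ is $\fgl(n)$, respectively $\fsl(n)$. Write $\partial_i=\partial/\partial\xi_i$ and let $\epsilon_i$ be the weight of $\xi_i$. We take
$$h_1=\xi_1\partial_1-\xi_2\partial_2,\qquad f_1=\xi_2\partial_1,\qquad \ell(f)=fD+(Df+\gamma f)\,\xi_1\partial_1 .$$
For $\W(n)$ we put $\gamma=0$ and $h_0=\xi_1\partial_1$. With this choice of $\ell$, our $\delta$ for $\W(n)$ is the $\delta+\lambda_1$ of \cite{MMZ}.

Let $\epsilon_k(F)=-2^{k-1}$ for $k\geq2$. Let $\epsilon_1(F)=2^n-1$ for $\W(n)$, and $\epsilon_1(F)=2^n-2$ for $\Sp(n;\gamma)$. Then $C=\ell(A)\ltimes H\otimes A$, and the decomposition of $\Sp(n;\gamma)$ is induced by that of $\W(n)$. The space $A\xi_1\cdots\xi_nD$ lies in $L^+$. In \cite{MMZ} it is treated as a radical, which gives the same modules $V(\lambda,\delta,u)$.

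\subsection{The contact algebras}

Let $\Lambda=\oplus\Lambda^k$ be the Grassmann algebra on $\zeta_i,\eta_i$ $(1\leq i\leq n)$ if $N=2n$, with one more variable $\xi$ if $N=2n+1$. Its Poisson bracket is defined by $\{\zeta_i,\eta_i\}=\{\xi,\xi\}=1$. Let $\kappa=0$ for the Ramond form and $\kappa=1/2$ for the Neveu--Schwarz form. For $N$ even the two forms are isomorphic, and we take $\kappa=0$.

For $N\neq4$, the algebra $\K_*(N)$ is spanned by the symbols $a(f)$, where $a\in\Lambda^k$, and $f\in A$ for $k$ even, $f\in t^\kappa A$ for $k$ odd. For $a\in\Lambda^k$ and $b\in\Lambda^l$,
\begin{equation}\label{br}
[a(f),b(g)]=ab\Bigl(\bigl(1-\tfrac k2\bigr)fDg-\bigl(1-\tfrac l2\bigr)gDf\Bigr)+\{a,b\}(fg).
\end{equation}
We write $a$ for $a(1)$, and we set $\ell(f)=1(f)$, $\omega_i=\zeta_i\eta_i$ and $\omega_I=\prod_{i\in I}\omega_i$. Then $\fg=\Lambda^2=\fso(N)$, the $\omega_i$ form a basis of $H$ with dual basis $\epsilon_i$, and $F=\sum2^i\omega_i$. With $f_1$ given up to a scalar, we have
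$$h_1=\omega_1+\omega_2,\ f_1=\eta_1\eta_2\quad(N\text{ even}),\qquad h_1=2\omega_1,\ f_1=\xi\eta_1\quad(N\text{ odd}).$$
The algebra $C$ is spanned by the $\omega_I(f)$ and, for $N$ odd, the $\omega_I\xi(f)$. For $N\geq5$, those with $|I|\geq2$ span an ideal $\Rad$. In all other cases we set $\Rad=0$.

In $\hK$ the space $\Lambda^4(A)$ is replaced by a space $c(A)$, which commutes with itself, with $\Lambda^2(A)$ and with $\Lambda^3(A)$. For $a\in\Lambda^1$ and $b\in\Lambda^3$ with $ab=s\,\omega_1\omega_2$,
\begin{gather*}
[a(f),b(g)]=\tfrac s2\,c(fg)+\{a,b\}(fg),\\
[\ell(f),c(g)]=c(fDg),\qquad [a(f),c(g)]=\{a,\omega_1\omega_2\}(fDg).
\end{gather*}
The other brackets are given by (\ref{br}); see \cite[Ch.~7]{MMZ}. The element $h_0=c=c(1)$ is central, and the quotient by it is $\K(4)$.

\subsection{The algebra $\CK(6)$}

By \cite{CK}, $\CK(6)$ is the subalgebra of $\K(6)$ spanned by the elements
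$$a(f)+a^*(D^{3-k}f),\qquad a\in\Lambda^k,\ k\leq3,$$
where $a\mapsto a^*$ is a suitable multiple of the Hodge operator on each $\Lambda^k$. Of the two conjugate copies we take the one labelled as in \cite{MMZ}. It contains $\fso(6)$, its even part is $\Vir\ltimes\fso(6)\otimes A$, and its subalgebra $C$ maps isomorphically onto the quotient $C/\Rad$ of $\K(6)$.

\subsection{The algebra $\fG$}

Set $\fG=C/\Rad$. Then $\fG=\fk\ltimes H\otimes\cA$. We say that we are in the \emph{odd case} if $L=\K_*(2n+1)$, and in the \emph{even case} otherwise. In the even case $\cA=A$ and $\fk=\Vir$. In the odd case $\cA=A\oplus t^\kappa A\xi$, and $\fk=\K_*(1)$ acts on $\cA$ by
$$\ell(f)=fD+\tfrac12(Df)\,\xi\partial_\xi,\qquad \xi(g)=g\bigl(\partial_\xi+\tfrac12\xi D\bigr).$$
These are the derivations which preserve the distribution spanned by $\partial_\xi-\frac12\xi D$.

\vskip10mm
\centerline{\bf PART I: General results}

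\section{Dominant modules}

\subsection{Highest weight theory}\label{hw}

Let $M$ be a $C$-module, on which we let $L^+$ act by zero. We define $V(M)$ as the quotient of $\tilde M=\Ind_{C\oplus L^+}^LM$ by the largest submodule contained in $L^-\tilde M$. We call $M$ \emph{dominant} if $(L^-)^lM=0$ in $V(M)$ for some $l$.

Let $\pi:U(L)\to U(C)$ be the projection along $L^-U(L)+U(L)L^+$. The condition $(L^-)^lM=0$ means that
\begin{equation}\label{dom}
\pi\bigl(U(L^+)(L^-)^l\bigr)\,M=0 .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $M$ is dominant and $\Ann M\subset\Ann M'$, then $M'$ is dominant.
\item[(b)] Grade $L$ by $\ad F$. The top component of a graded $L$-module with finitely many components is dominant. Dominance is preserved by tensor products, and by restriction from $\W(n)$ to $\Sp(n;\gamma)$ or from $\K(6)$ to $\CK(6)$.
\item[(c)] If $M$ has a finite filtration with dominant subquotients, then every simple module killed by $\Ann M$ is dominant.
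\item[(d)] The map $M\mapsto V(M)$ is a bijection from the simple dominant $C$-modules onto the simple $L$-modules with finitely many weights, up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from (\ref{dom}). In each case of (b), the module $V(M)$ is a quotient of the submodule generated by $M$ in an $L$-module on which $L^-$ acts nilpotently. In (c), the simple module is killed by the product of the annihilators of the subquotients, hence by one of them.

For (d), let $V$ be simple with finitely many weights. The top eigenspace $M$ of $F$ is a simple $C$-module, and $V=V(M)$. Conversely, $H$ is central in $C$, so it acts by scalars on a simple module $M$ by Dixmier's lemma. Since there are finitely many roots, $V(M)$ has finitely many weights when $M$ is dominant.
\end{proof}

\subsection{Drinfeld polynomials}

Let $M$ be dominant, and assume that $H'$ acts on it by a weight $\lambda$. Let $R_0\subset\End(M)$ be the commutative algebra generated by $H'\otimes A$. For a linear map $y:A\to L$, an element $p=\sum a_k\otimes r_k$ of $A\otimes R_0$ and $v\in M$, we put
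$$y(p)v=\sum y(a_k)\,r_kv\in V(M).$$
The loop algebra $\fg'\otimes A$ acts integrably on $V(M)$. The next lemma is \cite[Proposition 1.1]{CP}, applied to the graded module $V(M)\otimes A$.

\begin{lemma}\label{drinfeld}
The weight $\lambda$ is dominant. For each $j$ there is a monic polynomial $P_j\in R_0[t]$ of degree $\lambda(h_j)$, with invertible constant term, such that:
\begin{enumerate}
\item[(a)] $h_j(a)$ acts as the sum of the values of $a$ at the roots of $P_j$;
\item[(b)] $f_j(p)M=0$ for every multiple $p\in A\otimes R_0$ of $P_j$.
\end{enumerate}
\end{lemma}

In (a), the sum is understood as a function of the coefficients of $P_j$. It follows that $R_0$ is finitely generated, and that each of its characters has the form
\begin{equation}\label{char}
h(a)\mapsto\sum_{i=1}^r\mu_i(h)\,a(z_i),
\end{equation}
where $(z_1,\dots,z_r)\in Y_r$ and the $\mu_i$ are nonzero dominant weights with sum $\lambda$.

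\subsection{The radical acts trivially}

We use the following remark from \cite[Ch.~5]{MMZ}. Let $a$ be an even operator with $a^l=0$, and suppose that $[a,[a,X_i]]=0$ for all $i$. Applying $\ad(a)^{2l-1}=0$ to $X_1\cdots X_{2l-1}$, we get
\begin{equation}\label{nil}
[a,X_1]\cdots[a,X_{2l-1}]=0 .
\end{equation}

\begin{lemma}\label{rad}
The ideal $\Rad$ kills every simple dominant module $M$.
\end{lemma}

\begin{proof}
Let $L=\K_*(N)$ with $N\geq5$, and let $|I|\geq2$. The elements $\omega_I(f)$ and $\omega_I\xi(g)$ span an abelian subalgebra $\omega_I\cA$. It is the sum of $[\omega_I,\fk]$, of $\C\omega_I$ and, in the odd Ramond case, of $\C\omega_I\xi$. Moreover $\omega_I\xi$ has square zero and $[\omega_I,[\omega_I,\fk]]=0$. So by (\ref{nil}), if $\omega_I$ is nilpotent on $M$, then $\omega_I\cA$ acts nilpotently on $M$.

We show that $\omega_I$ is nilpotent by induction on $|I|$. Let $I=\{i,j\}$. Choose $\theta\in\Lambda^1$ orthogonal to $\zeta_i,\eta_i,\zeta_j,\eta_j$, with $\{\theta,\theta\}=1$. The root vector $a=\omega_i\zeta_j\theta$ is nilpotent on $V(M)$. We have $[a,\eta_j\theta]=-\omega_I$ and $[a,\omega_I]=0$, so (\ref{nil}) applies. If $I=J\sqcup\{i\}$ with $|J|\geq2$, then $a=\omega_J(t)$ is nilpotent by induction. It commutes with $[a,\omega_i(t^{-1})]=(|J|-1)\omega_I$, and (\ref{nil}) applies again.

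Finally, $\omega_I\cA$ is an ideal of $C$ modulo the spaces $\omega_J\cA$ with $|J|>|I|$. An ideal which acts nilpotently on a simple module acts by zero. We conclude by descending induction on $|I|$.
\end{proof}

\subsection{Proof of Theorem A}

The groups $H^2(L)$ were computed in \cite{KvdL,CK}; see \cite[Ch.~7]{MMZ}. They vanish, except in the following cases.

For $\W(2)$, $\Sp(2;\gamma)$, $\K_*(3)$ and $\K^{(2)}(4)$, the group has dimension one. Its generator restricts to the affine cocycle of a loop subalgebra of type $\fsl(2)$. For $\K(4)$ it has a basis $\psi_1,\psi_2,\psi$. The class $\psi$ defines $\hK$ and vanishes on $\fso(4)\otimes A$, while $\psi_1$ and $\psi_2$ restrict to linearly independent affine cocycles.

So if $\hat L\neq\hK$, it contains $\fsl(2)$-triples $(e(t^{2j}),\,h+jK,\,f(t^{-2j}))$, $j\in\Z$, where $h\in H'$ and $K$ spans the centre. On a module with finitely many weights, the elements $e(t^{2j})$ and $f(t^{-2j})$ are nilpotent of bounded index. Hence the eigenvalues of $h+jK$ are bounded independently of $j$. The central charge is therefore zero.\qed

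\section{Differential operators on configuration spaces}

\subsection{The jet homomorphism}

Let $\hat\cA=\C[[x]]$ in the even case, and $\hat\cA=\C[[x]][\vartheta]$ in the odd case. Define $\hat\fk$ by the same formulas as $\fk$, with $D$ and $\xi$ replaced by $\partial_x$ and $\vartheta$. Let $x^m\hat\fk$ be the span of the $\ell(f)$ and $\xi(f)$ with $f\in x^m\C[[x]]$, and set
$$\fc=x\hat\fk\ltimes H\otimes\hat\cA,\qquad d_k=\ell(x^k),\qquad c_k=h_0\otimes x^k .$$
We only consider $\fc$-modules which are killed by $x^l\hat\fk+H\otimes x^l\hat\cA$ for some $l$.

Write $(z,\theta)$ and $(t,\xi)$ for the variables in the two factors of $\cA\otimes\cA$. The completion along the diagonal has the relative coordinate $x=\log(t/z)$ in the even case. In the odd case it has the relative coordinates
$$x=z^{2\kappa}\bigl(\log(t/z)-\tfrac12\theta\xi\bigr),\qquad\vartheta=z^\kappa(\xi-\theta),$$
and $\partial_\xi-\frac12\xi D=z^\kappa(\partial_\vartheta-\frac12\vartheta\partial_x)$.

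The diagonal action of $X\in\fk$ is tangent to the diagonal and preserves this distribution. In the new coordinates it is therefore the sum of $X$, acting on $(z,\theta)$, and of an element of $\cA\,\hat\otimes\,x\hat\fk$. We also expand each $h\otimes a$ in these coordinates. This gives a homomorphism
$$\phi:\fG\to\Der\cA\ltimes(\cA\,\hat\otimes\,\fc).$$

Set $\cO=\cA^{\otimes r}$, and let $\phi_i$ be the copy of $\phi$ in the $i$-th factor. If $\Delta$ is a $\Diff(\cO)$-module and $S$ is a $\fc^{\oplus r}$-module, then $\fG$ acts on $\Delta\otimes S$ through $\sum\phi_i$. The algebra $\Diff(\cO)$ is central simple. So for $\Delta\neq0$, \emph{the annihilator of $\Delta\otimes S$ does not depend on $\Delta$, and it increases with $\Ann S$.}

For $\bz\in Y_r$, let $\Delta_\bz$ be the module of delta functions at $\bz$. It is generated by a vector $1_\bz$, which spans the common kernel of the maximal ideal of $\bz$. We put
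$$I_\bz(S)=\Delta_\bz\otimes S .$$
Let $\fG^\bz\subset\fG$ be the sum of $H\otimes\cA$ and of the elements of $\fk$ which vanish at all the $z_i$. It acts on $1_\bz\otimes S$ through the Taylor expansions at the $z_i$, up to a twist by a character which only shifts the elements $d_1^{(i)}$. By Hermite interpolation, the Taylor map $\fG^\bz\to\fc^{\oplus r}$ has dense image.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] We have $I_\bz(S)=\Ind_{\fG^\bz}^\fG(1_\bz\otimes S)$.
\item[(b)] If $I_\bz(S)$ is dominant, then so is $I_{z_i}(S)$, where $S$ is viewed as a module over the $i$-th copy of $\fc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose elements of $\fk$ whose values form a basis of the sum of the tangent superspaces at the $z_i$. They span a complement of $\fG^\bz$. For the filtration by order, they act on $\mathrm{gr}\,\Delta_\bz\otimes S$ as free generators of a symmetric superalgebra. So (a) follows from the Poincar\'e--Birkhoff--Witt theorem.

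For (b), let $X_1,\dots,X_k\in L^+\cup L^-$ be root vectors, and choose $h^j\in H$ with $[h^j,X_j]=X_j$. Let $f\in A$ agree to high order with $1$ at $z_i$ and with $0$ at the other points. Then $X'_j=[h^j(f),X_j]$ agrees to high order with $X_j$ at $z_i$ and with $0$ at the other points.

Now $\pi(X_1\cdots X_k)$ is a universal combination of products of iterated brackets of the $X_j$. A given vector of $I_\bz(S)$ is killed by $\phi_j(X)$ as soon as $X$ vanishes to high enough order at $z_j$. So for a suitable $f$, the element $\pi(X'_1\cdots X'_k)$ acts on that vector as $\pi(X_1\cdots X_k)$ acts through $\phi_i$ alone. Hence (\ref{dom}) holds for $\phi_i$.
\end{proof}

\subsection{The local algebras}

Let $\chi_{\lambda,\delta}$ be the character of $\fc$ given by $h\otimes a\mapsto\lambda(h)a(0)$ and $\ell(f)\mapsto\delta f'(0)$. The modules $t^u\cA\otimes\chi_{\lambda,\delta}$ are the modules $\Tens(\lambda,\delta,u)$ of \cite{MMZ}, up to a shift of $u$, and $V(\lambda,\delta,u)=V(\Tens(\lambda,\delta,u))$.

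\begin{lemma}\label{cusp}
Assume that $\lambda|_{H'}\neq0$. Then $I_z(\chi_{\lambda,\delta})$ is dominant if and only if $V(\lambda,\delta,u)$ is cuspidal.
\end{lemma}

\begin{proof}
The modules $I_z(\chi_{\lambda,\delta})$ and $\Tens(\lambda,\delta,u)$ have the same annihilator. A cuspidal module has finitely many weights by \cite[Ch.~8]{MMZ}, which gives one implication.

For the converse we use an argument of Berman and Billig \cite{BB}. It suffices to show that in each weight space of $V(\lambda,\delta,u)$ the vectors $w$ of a given degree form a finite dimensional space. Such a vector is determined by the elements $a_1(t^{p_1})\cdots a_k(t^{p_k})w$ of the top component, where $a_j(t^{p_j})\in L^+$ and $k$ is bounded. The structure constants are polynomial in the exponents. So the coefficients of these elements are polynomials of bounded degree in $p_1,\dots,p_k$, and there are finitely many choices of the $a_j$. For $\Sp(n;\gamma)$, the computation is carried out in $\W(n)$.
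\end{proof}

For $m\geq2$, with $q$ as in the introduction, we set
$$\fs_m=(x\hat\fk/x^m\hat\fk)\ltimes\bigl(h_0\otimes\C[x]/(x^q)\bigr).$$
In the odd case this is the superalgebra with basis $\ell(x^k)$, $\xi(x^k)$ for $1\leq k<m$.

We define $U_\mu$ as in the introduction, and we regard it as a quotient of $U(\fc)$. The element $h\otimes a$, for $h\in H'$, maps to $\mu(h)a(0)$. For $m=1$ the quotient map is given by the characters $\chi_{\lambda,\delta}$ with $(\lambda,\delta)\in\cE_\mu$.

For a type $\tau$, set $U_\tau=\bigotimes U_{\mu_i}$, $\Pi=\prod_{i\neq j}(z_i-z_j)$ and $\cO^\circ=\cO[\Pi^{-1}]$. Then $\phi_\tau=\sum\phi_i$ maps $U(\fG)$ to
$$B_\tau=(\Diff(\cO^\circ)\otimes U_\tau)^\Gamma .$$
In the even case these are the formulas of the introduction. We have $\Ker\phi_\tau=\Ann I_\bz(U_\tau)$.

\subsection{The commutative subalgebra}

Let $\cS$ be the symmetric superalgebra on $H'\otimes\cA$, and let $\tau$ be any list of $r$ nonzero dominant weights. Let $K_\tau$ and $R_\tau$ be the kernel and the image of the homomorphism
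$$\cS\to\cO,\qquad h\otimes a\mapsto\sum\mu_i(h)\,a^{(i)} .$$
For $\bz\in Y_r$, the character (\ref{char}) defines a maximal ideal $\fm_{\tau,\bz}$ of $\cS$. An ideal is called \emph{stable} if it is stable under $\fk$.

\begin{lemma}\label{comm}
\begin{enumerate}
\item[(a)] The algebra $R_\tau$ is finitely generated, $\cO$ is finite over it, and $K_\tau$ determines $\tau$.
\item[(b)] The ideal $\fm_{\tau,\bz}$ generates the maximal ideal of the local ring of $\cO$ at $\bz$.
\item[(c)] A stable ideal contained in $\fm_{\tau,\bz}$ is contained in $K_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $z_i^{\pm1}$ are integral over $R_\tau$, because each $z_i$ is a root of one of the polynomials $\prod_i(t-z_i)^{\mu_i(h_j)}$. This gives the first two statements of (a). The characters of $R_\tau$ thus correspond to the sums $\sum\mu_i[z_i]$ with $\bz\in(\C^*)^r$. Those with the largest support determine $\tau$.

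Assertion (b) follows from Hermite interpolation, since each $\mu_i$ is nonzero.

In (c), the image of the ideal in $\cO$ is a $\fk$-stable space of functions which vanish at $\bz$. Since $\fk$ spans the tangent superspace at $\bz$, these functions vanish to infinite order. So they are zero.
\end{proof}

\subsection{Modules over $B_\tau$}

\begin{prop}\label{Btau}
Let $\tau$ be a type.
\begin{enumerate}
\item[(a)] Let $M$ be a simple $\fG$-module, killed by $\Ker\phi_\tau$ and faithful over $R_\tau$. Then the action extends uniquely to $B_\tau$.
\item[(b)] Let $M$ be a simple $B_\tau$-module, finitely generated over $U(\fG)$. Then $M$ is simple over $\fG$ and faithful over $R_\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R=R_\tau$ and $\cD=\phi_\tau(U(\fG))$. We begin with two observations.

First, $B_\tau=(\cO^\circ)^\Gamma\cD$. Indeed, by Hermite interpolation and Nakayama's lemma, $\cO^\circ\phi_\tau(\fG)$ contains $\Der\cO^\circ$ and the images of the $r$ copies of $\fc$. So $\cO^\circ\cD=\Diff(\cO^\circ)\otimes U_\tau$, and we average over $\Gamma$.

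Second, there is a stable ideal $\ff$ of $\cO^\Gamma$ which contains a power of $\Pi$ and lies in $\Pi R$. To see this, let $\bz\in Y_r$. The points of $\cO$ above $\fm_{\tau,\bz}$ form the orbit $\Gamma\bz$, which is free. By Lemma \ref{comm}(b), the finite $R$-module $\cO^\Gamma/R$ vanishes at $\fm_{\tau,\bz}$. So the conductor has no zero on $Y_r$, and $\Pi^l\cO^\Gamma\subset R$ for some $l$. Take the product of the ideals of the diagonals $i\neq j$ in $\cO$, and let $\ff_0$ be its $\Gamma$-invariant part. It is stable, it contains $\Pi$, and it has the same zeros as $\Pi$. A large power $\ff$ of $\ff_0$ lies in $\Pi^{l+1}\cO^\Gamma$, as required.

\smallskip
(a) The space $\ff\cD=\cD\ff$ is a two-sided ideal both of $\cD$ and of $\tilde\cD=\cO^\Gamma\cD$. Since $M$ is simple and faithful over $R$, we have $\ff M=M$, and no nonzero vector is killed by $\ff$. So the rule $b(av)=(ba)v$, for $b\in\tilde\cD$ and $a\in\ff\cD$, makes $M$ a $\tilde\cD$-module. As $\ff\subset\Pi R$, the operator $\Pi$ is bijective on $M$. Since $\ad\,\Pi$ is locally nilpotent, $B_\tau$ is the Ore localization $\tilde\cD[\Pi^{-1}]$, and it acts on $M$. The extension is unique because $\Pi^l\cO^\Gamma\subset R$.

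\smallskip
(b) The $R$-module $R+R\phi_\tau(\fG)$ lies in a finitely generated $\cO$-module, so it is finitely generated. It is closed under brackets and it normalizes $\ff$. Hence the Rees ring $\bigoplus_j\ff^j\cD$ has a filtration whose graded ring is supercommutative and finitely generated. So it is Noetherian, and the Artin--Rees lemma holds for $\ff\cD$.

Let $M_1$ be a $\cD$-submodule of $M$. Since $\ff M=M$, we have $M_1=M_1\cap\ff^jM\subset\ff M_1$ for large $j$. Thus $M_1=\ff M_1$ is stable under $\cO^\Gamma$, and $\Pi M_1=M_1$. So $M_1$ is a $B_\tau$-submodule, and $M$ is simple over $\fG$.

The annihilator of $M$ in $R$ is stable. If it were nonzero, it would have no zero on $Y_r$ by Lemma \ref{comm}(c). It would then generate the unit ideal of $(\cO^\circ)^\Gamma$, which is absurd.
\end{proof}

For $r=1$ we have $R=\cO^\circ$, so $\phi_\tau$ is onto $B_\tau$. For any $\tau$ and any simple $U_\tau$-module $S$, the $B_\tau$-module $I_\bz(S)$ is simple over $\fG$. Indeed a nonzero submodule contains a nonzero vector killed by $\fm_{\tau,\bz}$, and such a vector lies in $1_\bz\otimes S$ by Lemma \ref{comm}(b).

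\vskip10mm
\centerline{\bf PART II: The untwisted superconformal algebras}

\section{Sufficiency of the conditions}\label{suff}

In this chapter we prove the following result.

\begin{prop}\label{sufficient}
For each $\mu$ with $U_\mu\neq0$, the module $I_z(U_\mu)$ has a finite filtration with dominant subquotients. Consequently, for any type $\tau$, a simple $\fG$-module killed by $\Ker\phi_\tau$ is dominant.
\end{prop}

The second assertion follows from the first and Lemma \ref{basic}, because $I_\bz(U_\tau)=\bigotimes I_{z_i}(U_{\mu_i})$.

Let $m=\mu(h_1)$, and suppose first that $m=1$. By Lemma \ref{cusp}, each point of $\cE_\mu$ satisfies (\ref{dom}) for some $l$. For fixed $l$ this is a Zariski closed condition. As $\cE_\mu$ is a finite set or a line and $\C$ is uncountable, one $l$ works for all points. So $I_z(U_\mu)$ is dominant.

From now on $m\geq2$. We set $\fa=(t-z)A$, and we let $F_\nu$ be the simple $\fg'$-module with the dominant highest weight $\nu=\mu-m\varpi_1$.

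\subsection{The top component of an induced module}

\begin{lemma}\label{top}
Let $\fp\subset L$ be a subalgebra stable under $\ad F$, such that the spaces $L^\pm/\fp^\pm$ are odd and finite dimensional. Let $T$ be a graded $\fp$-module with finitely many components, and let $T_0$ be the top one. Then
$$\Ind_{\fp\cap C}^C\bigl(\det(L^+/\fp^+)\otimes T_0\bigr)$$
is dominant, where $\det$ denotes the top exterior power.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\Ind_\fp^LT$ has finitely many components. Let $w$ be the product of representatives of a basis of $L^+/\fp^+$. The space $wT_0$ is the top component of $U(L^+)T_0$, so it is stable under $\fp\cap C$. Passing to the graded module of the standard filtration, we see that it is isomorphic to $\det(L^+/\fp^+)\otimes T_0$. The top component of $\Ind_\fp^LT$ is induced from $wT_0$. We conclude by Lemma \ref{basic}(b).
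\end{proof}

We will apply the lemma to a module $T$ over a quotient $\fp/\fj$. In each case $(\fp\cap C)/(\fj\cap C)=H'\oplus\fq$ for a finite dimensional algebra $\fq$. We will check that $\det(L^+/\fp^+)\otimes T_0$ has weight $\mu$ on $H'$ and is faithful over $U(\fq)$. The character $\det$ vanishes on $\fj\cap C$, since this ideal acts nilpotently on $L^+/\fp^+$. A twist by a character preserves faithfulness, so it is enough that $T_0$ be faithful.

The annihilator of an induced module increases with that of the inducing module \cite[5.1.7]{Dix}. So we will obtain:
\begin{equation}\label{allq}
\Ind_{\fp\cap C}^CT'\text{ is dominant for every $\fq$-module $T'$ of weight $\mu$.}
\end{equation}
In the even case $\fp\cap C$ is the preimage of $\fG^z$ and $\fq=\fs_m$. Then (\ref{allq}) and Lemma \ref{local}(a) show that $I_z(U_\mu)$ is dominant.

\subsection{The algebras $\W(n)$ and $\Sp(n;\gamma)$}

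Let $\W(n)=\bigoplus_{j\geq-1}W_j$ be the grading by the degree in the $\xi_i$. We allow any $\gamma$ in the definition of $\ell$. Set
\begin{align*}
\fp&=\fa^mW_{-1}\oplus\bigl(\ell(\fa)+\fgl(n)\otimes A\bigr)\oplus W_{\geq1},\\
\fj&=\fa^mW_{-1}\oplus\bigl(\ell(\fa^m)+\fsl(n)\otimes\fa+\fgl(n)\otimes\fa^m\bigr)\oplus W_{\geq1}.
\end{align*}
Then $\fp$ is a subalgebra and $\fj$ is an ideal of it. The only point to check is that, for $p\in\fa^m$, the bracket
$$[p\partial_j,\,g\xi_iD]=\delta_{ij}\,pgD+(gDp)\,\xi_i\partial_j$$
lies in $\fj$. It is congruent to $\delta_{ij}\ell(pg)$ modulo $\fsl(n)\otimes\fa^{m-1}+\fgl(n)\otimes\fa^m$, and $m\geq2$.

In $\fp/\fj$ the algebra $\fsl(n)$ is an ideal, so $\fp/\fj\simeq\fsl(n)\oplus\fs_m$. Take $T=F_\nu\otimes U(\fs_m)$. The space $L^+/\fp^+$ is $\bigoplus_{i\geq2}(A/\fa^m)\partial_i$. Its determinant has weight $-m(\epsilon_2+\cdots+\epsilon_n)$, which is $m\varpi_1$ on $H'$. This proves (\ref{allq}) for $\W(n)$.

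The algebra $\fs_m$ of $\Sp(n;\gamma)$ is a subalgebra of that of $\W(n)$. So the case of $\Sp(n;\gamma)$ follows by restriction.

\subsection{The contact algebras and $\CK(6)$}

Let $k=[m/2]\geq1$. Write $\Lambda^j(\fa^l)$ for the span of the $a(f)$ with $a\in\Lambda^j$ and $f$ divisible by $(t-z)^l$. Set
\begin{align*}
\fp&=\Lambda^0(\fa)+\Lambda^1(\fa^k)+\Lambda^{\geq2}(A),\\
\fj&=\Lambda^0(\fa^m)+\Lambda^1(\fa^{m-k})+\Lambda^2(\fa)+\Lambda^{\geq3}(A).
\end{align*}
For $\hK$, replace $\Lambda^4(A)$ by $c(A)$ in $\fp$, and by $c(\fa^k)$ in $\fj$. The brackets of Chapter \ref{def} show that $\fp$ is a subalgebra and $\fj$ an ideal of it. The determinant of $L^+/\fp^+=\bigoplus_i\zeta_i(A/\fa^k)$ has weight $k\sum\epsilon_i=2k\varpi_1$. Let $\fs$ be the even part of $\fs_m$.

If $m=2k$, then $\fp/\fj=\fso(N)\oplus\fs$ and $\fq=\fs$. We take $T=F_\nu\otimes U(\fs)$.

If $m=2k+1$, then $\fp/\fj$ has the same even part, and its odd part is a copy of $\Lambda^1$. The odd bracket is $[a,b]=\{a,b\}e$, where $e$ is a nonzero multiple of $d_{m-1}$. The element $d_1$ acts on the odd part by $k-\frac12$, and the other basis vectors of $\fs$ act by zero.

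Let $U'=U(\fs)\oplus U(\fs)y$ be the algebra in which $y^2=e$, $[d_1,y]=(k-\frac12)y$, and $y$ commutes with the other basis vectors. It is the enveloping algebra of the Lie superalgebra $\fs\oplus\C y$, but we regard it as purely even. Let $\Sigma$ be a simple graded module over the Clifford algebra of $\Lambda^1$, with its spin action of $\fso(N)$. We take
$$T=F_\nu\otimes\Sigma\otimes U',$$
where $a\in\Lambda^1$ acts as $1\otimes a\otimes y$. Since $\Sigma$ has highest weight $\varpi_1$, the space $T_0$ has weight $\mu-2k\varpi_1$. For $N$ even we have $\fq=\fs$ and $T_0=U'$. For $N$ odd we have $\fq=\fs\oplus\C\xi(x^k)$ and $T_0=\C^{1|1}\otimes U'$, where $\xi$ acts invertibly on $\C^{1|1}$. In both cases $T_0$ is faithful over $U(\fq)$.

This proves (\ref{allq}), and hence the proposition for $N$ even. The case of $\CK(6)$ follows by restriction from $\K(6)$.

Let $N$ be odd, and let $\fp'$ be the image of $\fp\cap C$ in $\fs_m$. It is spanned by $\fs$ and the $\xi(x^j)$ with $k\leq j<m$. By induction in stages, $I_z(U_\mu)=\Ind_{\fp\cap C}^CU(\fp')$. The kernel of $\fp'\to\fq$ is spanned by the $\xi(x^j)$ with $j\geq m-k$. It is an odd abelian ideal, so it generates a nilpotent ideal of $U(\fp')$. Thus $U(\fp')$ has a finite filtration whose subquotients are $\fq$-modules, and (\ref{allq}) completes the proof of Proposition \ref{sufficient}.\qed

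\section{Necessity of the conditions}\label{nec}

In this chapter we prove the converse statement, and then Theorems B and C.

\begin{prop}\label{necessary}
Let $M$ be a nontrivial simple dominant $\fG$-module. There is a type $\tau$ such that $M$ is killed by $\Ker\phi_\tau$ and is faithful over $R_\tau$.
\end{prop}

\subsection{Explicit computations}

\begin{lemma}\label{formulas}
Modulo $\Rad$, each of the following maps $A\to C$ is of the form $p\mapsto\ad(u)f_1(p)$ with $u\in U(L^+)$.
\begin{enumerate}
\item[(a)] In the even case, a map $y(p)=\ell(p)+h(Dp)+h'(p)$ with $h,h'\in H$. Moreover $h\in H'$ unless $L=\hK$.
\item[(b)] In the odd case, the map $y(p)=\xi(t^\kappa p)+\frac12\omega_1\xi(t^\kappa Dp)$.
\item[(c)] For $\W(n)$ and $\hK$, a map $p\mapsto h^\flat(p)$ with $h^\flat\in H\setminus H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\W(n)$ and $\Sp(n;\gamma)$ we have $[\partial_2,f_1(p)]=p\partial_1$ and
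$$[\xi_1D+\gamma\xi_1\xi_2\partial_2,\;p\partial_1]=\ell(p)-\gamma h_1(p).$$
For $\W(n)$ we also have $[\xi_1\xi_2\partial_2,\,p\partial_1]=p\,\xi_2\partial_2$.

For $N$ even, $-[\zeta_2,f_1(p)]=\eta_1(p)+\frac12\eta_1\omega_2(Dp)$. The bracket of $\zeta_1$ with this element is
$$\ell(p)+\tfrac12h_1(Dp)+\tfrac14c(Dp)$$
in $\hK$. For $N\geq6$ the last term is replaced by an element of $\Rad$. In $\hK$, the bracket of $\zeta_1\omega_2$ with the same element is $(\omega_2-\frac12c)(p)$.

The algebra $\CK(6)$ contains $\zeta_1$ and $\zeta_2$. Its element $f_1(p)$ has an extra term proportional to $\eta_1\eta_2\omega_3(Dp)$. This term contributes a multiple of $\omega_3(Dp)$ modulo $\Rad$.

For $N$ odd, $-[\zeta_1(t^\kappa),f_1(p)]=y(p)$.
\end{proof}

In the odd case we also record that
\begin{equation}\label{oddbr}
[\xi(t^{-\kappa}),y(p)]=\ell(p)+\tfrac14h_1(Dp).
\end{equation}
Since $L^+$ kills a dominant module $M$, Lemma \ref{drinfeld}(b) gives
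\begin{equation}\label{rel}
y(p)M=0\quad\text{and}\quad h^\flat(p)M=0\qquad\text{for all multiples $p$ of $P_1$.}
\end{equation}

One more relation is needed for $\hK$.

\begin{lemma}\label{K4}
Let $L=\hK$. Let $S$ be a $\fc$-module on which $h\otimes a$ acts by $\mu(h)a(0)$ for $h\in H'$, and set $m=\mu(h_1)$. If $I_z(S)$ is dominant, then $c_j$ is nilpotent on $S$ for all $j\geq\max(1,[m/2])$.
\end{lemma}

\begin{proof}
We use descending induction on $j$. The $c_l$ with $l>j$ span an abelian ideal. Passing to the subquotients of a finite filtration, we may assume that they act by zero.

For $0\leq i\leq j$, let $a_i,a_i^*,b_i,b_i^*$ be the elements $\zeta_1$, $\zeta_1\omega_2$, $\eta_1$, $\eta_1\omega_2$ with coefficient $(t-z)^i$. Set $w^\pm_l=(\omega_2\pm\frac12c)((t-z)^l)$. The brackets of $\hK$ give
$$[a_i^*,b_l^*]=0,\qquad[a_i^*,b_l]=w^-_{i+l},\qquad[a_i,b_l^*]=w^+_{i+l},\qquad[w_i^-,b_l]=[w^\pm_i,b_l^*]=0 .$$
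Let $v\in1_z\otimes S$, and consider the vector $v'=b_0^*\cdots b_j^*\,b_0\cdots b_j\,v$ of $V(I_z(S))$. The $a_i$ and $a_i^*$ kill the top component, so
$$a_0\cdots a_j\,a_0^*\cdots a_j^*\,v'=\pm\det(w^+_{i+l})\det(w^-_{i+l})\,v .$$
On $1_z\otimes S$ we have $w_l^\pm=0$ for $l>j$, and $w_j^\pm$ is a nonzero multiple of $c_j$. So the right side is a nonzero multiple of $c_j^{2j+2}v$.

The vector $v'$ has the largest possible $\omega_2$-eigenvalue, so it is killed by $e_1=\zeta_1\zeta_2$. Its $h_1$-eigenvalue is $m-2j-2<0$. Since $f_1$ is nilpotent, $v'=0$. Thus $c_j^{2j+2}=0$.
\end{proof}

\subsection{Dominant modules supported at a point}

\begin{lemma}\label{point}
Let $\tau$ be a list of nonzero dominant weights and let $\fm=\fm_{\tau,\bz}$. Let $Q\neq0$ be a dominant $\fG$-module generated by a vector killed by $\fm$. Then $\tau$ is a type, and a power of $\Ker\phi_\tau$ kills $Q$.
\end{lemma}

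\begin{proof}
The space $S_0=\{v\in Q\mid\fm v=0\}$ is stable under $\fG^\bz$. Set $m_i=\mu_i(h_1)$ and $P=\prod(t-z_i)^{m_i}$, and let $p\in PA$. The coefficients of $P_1$ act on $S_0$ as those of $P$. So by (\ref{rel}), $y(p)$ and $h^\flat(p)$ kill $S_0$.

In the odd case, the odd part of $H\otimes\cA$ kills $S_0$, and therefore $\xi(t^\kappa p)S_0=0$. For the same reason $H\otimes A$ acts on $\xi(t^{-\kappa})S_0$ by the character (\ref{char}), so that $y(p)$ also kills this space. We can then use (\ref{oddbr}). In all cases we obtain $h,h'\in H$ such that
\begin{equation}\label{kill}
\ell(p)+h(Dp)+h'(p),\qquad\xi(t^\kappa p),\qquad h^\flat(p)\qquad\text{kill }S_0\text{ for all }p\in PA .
\end{equation}
Here the last two elements are omitted when they are not defined, and $h\in H'$ unless $L=\hK$.

Bracket the first element with $h''(f)$, where $h''\in H'$. We get
$$\sum_i\mu_i(h'')\,p(z_i)\,(Df)(z_i)=0$$
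for all $f$ and $h''$. Hence $p(z_i)=0$, that is $m_i\geq1$ for all $i$. It follows that $H\otimes P\cA$ and $\ell(P^2A)$ kill $S_0$. By the Chinese remainder theorem, $S_0=1_\bz\otimes S$ for a module $S$ over $\fc^{\oplus r}$.

Lemma \ref{local}(a) gives a surjection $I_\bz(S)\to Q$. It is injective: otherwise its kernel would contain a nonzero vector killed by $\fm$, and such a vector lies in $1_\bz\otimes S$ by Lemma \ref{comm}(b). So $I_\bz(S)$ is dominant, and by Lemma \ref{local}(b) so is each $I_{z_i}(S)$.

Fix $i$, write $\mu=\mu_i$ and $m=m_i$, and consider the $i$-th copy of $\fc$. We claim that the kernel of $U(\fc)\to U_\mu$ acts nilpotently on $S$. The subalgebra $H'\otimes\hat\cA$ acts by $\mu$. In (\ref{kill}) we can take $p$ arbitrary of order $\geq m$ at $z_i$, and vanishing to high order at the other points. So $H\otimes x^m\hat\cA$ and the $\xi(x^j)$ with $j\geq m$ kill $S$.

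Let $m\geq2$. If $L\neq\hK$, then (\ref{kill}) shows that $x^m\hat\fk$ kills $S$, which proves the claim. If $L=\hK$, the $c_j$ with $j\geq[m/2]$ span an abelian ideal, which acts nilpotently by Lemma \ref{K4}. Modulo this ideal, (\ref{kill}) shows again that $x^m\hat\fk$ acts by zero, because $m-1\geq[m/2]$.

Let $m=1$. Then (\ref{kill}) shows that $x^2\hat\fk$ kills $S$. So $U(\fc)$ acts through a commutative algebra generated by $d_1$ and $c_0$. For each character $\chi$ of this algebra, $I_{z_i}(\chi)$ is dominant by Lemma \ref{basic}(a). Thus $\chi\in\cE_\mu$ by Lemma \ref{cusp}, and the claim follows from the Nullstellensatz.

So $S$ has a finite filtration whose subquotients are $U_\tau$-modules. As $S\neq0$, the list $\tau$ is a type, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{necessary}}

Let $E$ be the image of $U(\fG)$ in $\End(M)$, and let $R\subset E$ be the image of $\cS$. If $H'$ acts by zero, then $P_1=1$, and Lemma \ref{drinfeld}, (\ref{rel}) and (\ref{oddbr}) show that $M$ is trivial. So the weight of $M$ is nonzero on $H'$.

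\smallskip
{\it Step 1: finiteness.} The algebra $R_0$ is finitely generated. In the odd case, the odd part of $H\otimes\cA$ is spanned by the brackets of $\xi(t^\kappa)$ and $\xi(t^{\kappa+1})$ with $H\otimes A$. So $R$ is generated by $R_0$ and by the images of its generators under these two derivations. Hence $R$ is finitely generated.

Since $[\fG,R]\subset R$, the space $\cX=R+\fG R\subset E$ is an $R$-bimodule, stable under $\ad\,\fG$. Division by $P_1$ and (\ref{rel}) show that $y(A)R$ and $h^\flat(A)R$ are finitely generated right $R$-modules. Together with (\ref{oddbr}), this shows that $\cX$ is a finitely generated right $R$-module. The same then holds for each $E_k=\cX^k$, and $E=\bigcup E_k$.

\smallskip
{\it Step 2: the list $\tau$.} The maximal ideals of $R$ come from ideals $\fm_{\tau,\bz}$, and only finitely many lists $\tau$ occur. For each of them the kernel of $\cS\to R$ lies in $K_\tau$, by Lemma \ref{comm}(c). The product of these $K_\tau$ lies in all maximal ideals of $R$, so it is nilpotent in $R$. Each $K_\tau M$ is a submodule of $M$, hence $K_\tau M=0$ for one of these lists. Thus $R=R_\tau$.

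Fix a maximal ideal $\fm=\fm_{\tau,\bz}$ of $R$. By Lemma \ref{comm}(c), it contains no nonzero stable ideal.

\smallskip
{\it Step 3: local freeness.} Let $Z$ be a finitely generated right $R$-module with a compatible action of $\fk$. We claim that $Z_\fm$ is free. Choose minimal homogeneous generators $v_j$ of $Z_\fm$. The coefficients $a_j$ of all relations $\sum v_ja_j=0$ generate a proper ideal of $R_\fm$. Applying $X\in\fk$ to a relation, and expanding $X(v_j)$ in the generators, we see that this ideal is stable. So it is zero.

\smallskip
{\it Step 4: the fibre is faithful.} Let $Q=E/E\fm$, and let $J\subset E\fm$ be its annihilator in $E$. The right $R$-module $J_k=J\cap E_k$ is finitely generated, so it lies in $E_l\fm$ for some $l$. By Step 3, the module $(E_l/J_k)_\fm$ is free. So $(J_k)_\fm$ is a direct summand of $(E_l)_\fm$ contained in $(E_l)_\fm\fm$, and it vanishes by Nakayama's lemma.

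Hence the right annihilator $I$ of $J_k$ in $R$ is nonzero. It is stable, so $IM=M$ and $J_kM=J_kIM=0$. Thus $J=0$.

\smallskip
The modules $Q$ and $M$ therefore have the same annihilator, and $Q$ is dominant. By Lemma \ref{point}, $\tau$ is a type and a power of $\Ker\phi_\tau$ kills $M$. Since $M$ is simple, $\Ker\phi_\tau$ kills it.\qed

\subsection{Proof of Theorems B and C}

\noindent{\it Proof of Theorem B.}
By Lemmas \ref{basic}(d) and \ref{rad}, we have to classify the nontrivial simple dominant $\fG$-modules. By Propositions \ref{necessary} and \ref{Btau}(a), such a module is a $B_\tau$-module for some type $\tau$. It is then simple over $B_\tau$ and cyclic over $U(\fG)$.

Conversely, let $M$ be a simple $B_\tau$-module which is finitely generated over $U(\fG)$. It is simple over $\fG$ by Proposition \ref{Btau}(b), and dominant by Proposition \ref{sufficient}. Its annihilator in $\cS$ is $K_\tau$, which determines $\tau$. The action of $B_\tau$ is determined by that of $\fG$, by Proposition \ref{Btau}(a). Finally, $h\in H'$ acts on $M$ by $\sum\mu_i(h)$.\qed

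\medskip\noindent{\it Proof of Theorem C.}
In a type, every weight satisfies $\mu_i(h_1)\geq1$, and even $\mu_i(h_1)\geq2$ for $\K_*(N)$ with $N\geq5$. So $r=1$. The algebra $U_\mu$ is commutative, except in the odd case with $m=2$. There it is commutative modulo the nilpotent ideal generated by $\xi(x)$.

Hence $M=\Delta\otimes\chi_{\lambda,\delta}$ for a simple $\Diff(\cA)$-module $\Delta$. Since $V$ is simple, $\ell(1)$ is diagonalizable on it, so $D$ is diagonalizable on $\Delta$. Thus $\Delta=t^u\cA$ up to parity, and $V$ is cuspidal by Lemma \ref{cusp}.\qed

\vskip10mm
\centerline{\bf PART III: The twisted superconformal algebras}

\section{Simple modules over $\K^{(2)}(2n)$}

In this chapter we prove Theorem D. Let $L$ be as in its statement. The involution $\sigma$ sends $t$ to $-t$ and $c$ to $-c$. It exchanges $\zeta_1$ and $\eta_1$ and fixes the other variables. We have $\K^{(2)}(2n)=L^\sigma$, and its Cartan subalgebra is spanned by $\omega_2,\dots,\omega_n$.

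Write $\zeta=\zeta_n$, $\eta=\eta_n$ and $h=\omega_n$. Choose an orthonormal basis $\theta_1,\dots,\theta_{2n-2}$ of the remaining variables, such that $\sigma$ changes the sign of $\theta_1$ and fixes the others. Put $\theta=\theta_2$. The eigenspaces of $\ad\,h$ give a decomposition $L=G^-\oplus G^0\oplus G^+$. In this chapter, the definitions of Section \ref{hw} refer to this decomposition and to the induced one of $L^\sigma$.

Let $V$ be a simple $L^\sigma$-module with finitely many weights, and let $M$ be the top eigenspace of $h$. It is a simple $(G^0)^\sigma$-module, and $V=V(M)$. We will embed $M$ in a dominant $G^0$-module by a completion.

Set $A^\sigma=\C[t^2,t^{-2}]$, and let $R\subset\End(M)$ be generated by $h(A^\sigma)$. The elements $\zeta\theta$, $h$, $\theta\eta$ span a copy of $\fsl(2)$. Apply the result of \cite{CP} stated in Lemma \ref{drinfeld} to $\fsl(2)\otimes A^\sigma$. It shows that $R$ is finitely generated. It also gives a monic $P\in R[t^2]$, with invertible constant term, such that $\theta\eta(p)M=0$ for all multiples $p$ of $P$.

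For $X\in G^0$ we have $[h(f),[h(g),X]]=0$, because $h^2=0$ in $\Lambda$. So for $X\in(G^0)^\sigma$, the map $a\mapsto[X,a]$ is a derivation from $R$ to its commutant in $\End(M)$.

\subsection{Locality}

We call a linear map $y:A^\sigma\to L^\sigma$ \emph{local} if $y(p)M=0$ for all multiples $p\in A^\sigma\otimes R$ of some power of $P$. Local maps form a vector space, stable under composition with $D$ and with the multiplications by $A^\sigma$.

This space is also stable under $\ad X$, for $X$ in $(G^+)^\sigma$ or in $(G^0)^\sigma$. The first case is clear. In the second case, commuting $X$ with the coefficients in $R$ lowers the power of $P$ by at most one, by the derivation property above.

Let $b$ be a monomial in $\zeta,\eta,\theta_i$, or let $b=c$. Write $\sigma(b)=(-1)^\varepsilon b$ with $\varepsilon\in\{0,1\}$. We call $b$ \emph{local} if the map $p\mapsto b(t^\varepsilon p)$ is local.

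\begin{lemma}\label{locality}
Every such $b$ which commutes with $h$ is local.
\end{lemma}

\begin{proof}
We use the following remark. Suppose that $p\mapsto b(\alpha gDp+\beta pDg)$ is local for all $g\in t^\varepsilon A^\sigma$, where $\alpha\neq\beta$. Then $b$ is local. Indeed, the difference of the values at $(t^2g,p)$ and at $(g,t^2p)$ is $2(\beta-\alpha)\,b(t^2gp)$.

We know that $\theta\eta$ is local. The formulas
$$[\zeta\theta,\theta\eta(p)]=h(p),\qquad[\theta,\theta\eta(p)]=\eta(p),\qquad[\zeta,\eta(p)]=\ell(p)+\tfrac12h(Dp)$$
show that $h$, $\eta$ and $\ell$ are local. For $b\in\Lambda^k$ commuting with $h$, we have
$$[b(g),\ell(p)]=b\bigl((1-\tfrac k2)gDp-pDg\bigr).$$
So $b$ is local if $k\neq4$. For $n=2$, the formula $[c(t),\ell(p)]=-c(tp)$ completes the proof.

Let $n\geq3$ and $k=4$. If $b=h\theta_i\theta_j$, choose $l\neq i,j$. Then $\theta_lb$ is local and $[\theta_l(g),\theta_lb(f)]=b(gf)$, so $b$ is local. Otherwise $b$ is a product of four $\theta_i$. The formula $[b(g),\eta(p)]=b\eta(-gDp-\frac12pDg)$ shows that $\eta b$ is local. Since $hb$ is local and $[\zeta,\eta b(f)]=b(f)+\frac12hb(Df)$, so is $b$.
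\end{proof}

\subsection{Completion}

Let $E$ be the image of $U((G^0)^\sigma)$ in $\End(M)$. Set $\cX=R+(G^0)^\sigma R\subset E$ and $E_k=\cX^k$. The space $\cX$ is an $R$-bimodule. By Lemma \ref{locality} it is finitely generated on the right, since $(A^\sigma\otimes R)/(P^l)$ is finite over $R$. The two actions of $R$ agree on the part $\cX_0$ of $\cX$ which commutes with $R$, and also on $\cX/\cX_0$. So $\cX$ and the $E_k$ are finitely generated on both sides.

Choose a maximal ideal $\fm$ of $R$ with $M_\fm\neq0$. The derivation property gives
$$\fm^{j+k}E_k\subset E_k\fm^j\qquad\text{and}\qquad E_k\fm^{j+k}\subset\fm^jE_k .$$
So the left and right $\fm$-adic topologies of $E_k$ coincide, and the multiplication is continuous. The completions $\hat E_k$ therefore form an algebra
$$\hat E=\textstyle\bigcup\hat E_k=\hat R\otimes_RE .$$
It acts on $M'=\hat E\otimes_EM=\hat R\otimes_RM$. This module is nonzero, as $\hat R$ is faithfully flat over $R_\fm$. Since $M$ is simple, $M\to M'$ is injective.

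Let $\bar P\in A^\sigma$ be the reduction of $P$ modulo $\fm$. Then $\bar P^{\,l+j}\in(P^l)+A^\sigma\otimes\fm^j$. By Lemma \ref{locality}, the map $(G^0)^\sigma\to E_1$ is thus continuous for the $\bar P$-adic and $\fm$-adic topologies.

Write $\bar P=\pm P_+(t)P_+(-t)$, where $P_+(t)$ and $P_+(-t)$ are coprime. Then $L^\sigma/\bar P^jL^\sigma\simeq L/P_+^jL$ for all $j$. So the $\bar P$-adic completion of $L^\sigma$ is the $P_+$-adic completion of $L$, and $L^\sigma$ is dense in $L$ for this topology. By continuity we obtain a homomorphism $G^0\to\hat E$ which extends the given one on $(G^0)^\sigma$. Thus $M'$ is a $G^0$-module, on which $h$ acts by a scalar.

\subsection{Proof of Theorem D}

For $X_i\in G^+$ and $Y_i\in G^-$, the image of $\pi(X_1\cdots X_lY_1\cdots Y_l)$ lies in $\hat E_l$ and depends continuously on the $X_i$ and $Y_i$. For large $l$ it vanishes when they lie in $L^\sigma$, because $M$ is dominant. By density it vanishes identically. So $M'$ is dominant.

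Next, consider a finite sum $w=\sum Y_1\cdots Y_l\,v$, with $Y_i\in(G^-)^\sigma$ and $v\in M$, which is zero in $V$. In $V(M')$, the vector $X_1\cdots X_l\,w$ lies in $\sum\hat E_lv$ and depends continuously on $X_i\in G^+$. This $\hat R$-module is finitely generated, hence separated. The vector vanishes when the $X_i$ lie in $L^\sigma$, so it vanishes identically. Thus $w=0$ in $V(M')$. The inclusion $M\subset M'$ therefore extends to an embedding $V\subset V(M')$ of $L^\sigma$-modules.

The $L$-module $U(L)V$ is cyclic, so it has a simple quotient $W$. The map $V\to W$ is nonzero, hence injective. On $W$ the element $h=\omega_n$ is diagonalizable with finite spectrum. The same holds for every $\omega_i$, since $\omega_i$ is conjugate to $\pm\omega_n$ under inner automorphisms, which preserve two-sided ideals. For $n=2$, the central element $c$ acts by a scalar. So $W$ has finitely many weights.

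Conversely, an $L^\sigma$-submodule of an $L$-module with finitely many weights has finitely many weights.\qed

\end{document}
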